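\documentclass[12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\cB{\mathcal{B}}

\begin{document}

\title{Bundled School Choice without Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bundled school choice, students are admitted to sets of schools and a policymaker later places them within those sets. Huang and Zhang obtain stability and incentive properties together for nested bundles of schools with identical priorities. We extend these results to every \emph{coherent} system, in which priorities can be represented by scores that are constant on each bundle a student may list. Bundles may cross, and every hierarchical system of Huang and Zhang qualifies. In a coherent system, a deferred acceptance mechanism is stable and group strategy-proof however students are later placed. The condition is exact for markets closed under replication of students: without it, no stable admission rule exists. For a single fixed market, guaranteed existence of stable outcomes is coNP-hard to recognize and does not imply that a stable mechanism can be strategy-proof.
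\end{abstract}

\noindent\textbf{Keywords}: School choice; school bundles; strategy-proofness; maximal domain

\noindent\textbf{JEL Classification}: C78, D47, I20

\section{Introduction}

This paper asks which bundles of schools can be offered to students when placement within a bundle is left to the policymaker. \citet{HZ}, henceforth HZ, propose a two-stage admission process. Students rank bundles and are admitted to them. The policymaker then assigns seats within bundles, for example by lottery, and every such assignment should be stable. Their theory has two limitations. The \textbf{first} is that bundles must form a hierarchy, which excludes even two overlapping neighborhoods. The \textbf{second} concerns incentives. HZ show that students should rank their listed bundles truthfully, and that enlarging a bundle never costs a student her admission (their Propositions 2 and 3). These results cover only \emph{simple} systems, in which bundled schools have identical priority orders. For other hierarchies, their Example 6 shows that the second property fails under their mechanism. We show below that stability can fail as well, contrary to their Proposition 4.

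We remove both limitations with one condition. A system is \emph{coherent} if priorities can be represented by scores so that each student has the same score at all schools of any bundle she may list. Her score may differ across unrelated bundles, and the schools in a bundle may disagree about other students. The following example shows that crossing bundles are not themselves the obstacle.

\begin{example}\label{ex:intro}
Schools $s_1,s_2,s_3$ have one seat each. Students $a$ and $a'$ list $\{s_3,s_1\}$, student $c$ lists $\{s_1,s_2\}$, and student $d$ lists $\{s_2,s_3\}$. Apart from individual schools, these are their only options. School $s_1$ ranks $a,a'$ above $c$; school $s_2$ ranks $c$ above $d$; and school $s_3$ ranks $d$ above $a,a'$. All schools rank $a$ above $a'$.

Stability requires admitting $c$ and $d$, since each is the top applicant at some school. So $a$ or $a'$ is unmatched. The policymaker may then place $c$ at $s_1$ and $d$ at $s_2$, which gives the unmatched student justified envy. No admission decision is safe.

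Suppose instead that $s_3$ ranks $a,a'$ above $d$. Give $a,a',c,d$ the scores $4,3,2,1$ on their respective bundles, and choose the remaining scores to fit the priorities. The bundles are unchanged, but the system is now coherent.
\end{example}

After Section \ref{sec:standard} fixes notation, Section \ref{sec:bundle} defines coherence and gives a polynomial-time test for it. Every hierarchical system of HZ is coherent. So is every system, hierarchical or not, that bundles only schools with identical priorities.

Section \ref{sec:DA} presents the positive results. In every coherent system, a version of deferred acceptance (DA) is stable and Pareto-undominated size-maximal (Proposition \ref{prop:stable}). No coalition can make all its members better off by misreporting, even if it can also choose the second-stage placement (Proposition \ref{prop:sp}). All conclusions of HZ's Propositions 1--4 therefore hold for this mechanism on the whole coherent domain.

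Section \ref{sec:necessity} proves the converse. If a system is not coherent, then for any quotas there is a population of copies of its students, only one more than the number of seats, for which no stable admission decision exists. Thus, for a market and all its replicas, coherence, existence of stable outcomes, and existence of a stable and group strategy-proof mechanism are equivalent (Proposition \ref{prop:max}). We also show that replication cannot be dropped from this equivalence. Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

\paragraph{Related literature.}
A list of bundles is a preference with ties. \citet{EE17} study stability and efficiency with ties. \citet{DLPa,DLPb} give a Pareto-stable and group strategy-proof mechanism in which applicants propose to whole indifference classes. \citet{Iga} add fairness among institutions, and \citet{KS} allow gross substitutes preferences. \citet{DC} study regions in Italian teacher assignment. These mechanisms choose each applicant's school, and so need no condition like ours. In HZ's problem the guarantees must hold for every placement within the admitted bundles, which Example \ref{ex:intro} shows to be a stronger demand.

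Our algorithm is built from known parts. Once scores are fixed, it is essentially that of \citet{DLPa} with the scores as weights, or the matroid kernel algorithm of \citet{Fle} for a transversal matroid. Strategy-proofness of such algorithms with respect to the contracts they select is well understood \citep{HK,KTY}. Raising cutoffs on a minimal overdemanded set follows \citet{DGS}, and our incentive proof adapts the last-proposal argument for the blocking lemma \citep{GSo}. What we add is the existence of suitable scores, the guarantees for all second-stage placements, and the converse.

Hierarchies also govern matching with common or regional quotas \citep{BFIM,KK}. There, a regional quota is an additional constraint. A bundle has exactly the seats of its schools, which is why hierarchies can be dispensed with here. Our characterization is in the spirit of \citet{Erg}, although the cycles and the property characterized are different.

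\section{Standard School Choice System}\label{sec:standard}

Let $I$ and $S$ be finite sets of students and schools. School $s$ has $q_s\ge1$ seats and a strict priority order $\succ_s$ on $I$. We write $i\succsim_s j$ if $i\succ_s j$ or $i=j$, and $q(T)=\sum_{s\in T}q_s$ for $T\subseteq S$. A \textbf{matching} $\mu$ gives each student a school or $\emptyset$ and respects the quotas. It is \textbf{stable} if students are placed only at schools they find acceptable, no student prefers a school with a vacant seat, and no student has \textbf{justified envy}, that is, prefers a school holding someone of lower priority.

\section{Bundled School Choice System}\label{sec:bundle}

\subsection{Coherent Bundle System}

A \textbf{bundle} is a nonempty set of schools. A \textbf{bundle system} gives each student $i$ a menu $\cB_i$ of bundles that includes all singletons. We often write $s$ for $\{s\}$. Students, schools, quotas, priorities and menus together form a \textbf{market}.

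Let $I_b=\{i:b\in\cB_i\}$. The general bundle systems of HZ, which we call \textbf{hierarchical}, satisfy three conditions on the bundles offered:
\begin{itemize}
\item[(H1)] all schools in $b$ order the students in $I_b$ in the same way;
\item[(H2)] any two bundles are nested or disjoint;
\item[(H3)] $b\subseteq b'$ implies $I_b\supseteq I_{b'}$.
\end{itemize}
A hierarchical system is \textbf{simple} if schools in a common bundle have identical priority orders. We use the following condition instead.

\begin{definition}
A market, or its bundle system, is \textbf{coherent} if there are scores $\sigma_i(s)>0$ such that
\begin{itemize}
\item[(1)] $i\succ_s j$ implies $\sigma_i(s)>\sigma_j(s)$;
\item[(2)] for each $i$ and each $b\in\cB_i$, $\sigma_i$ takes a single value $\sigma_i(b)$ on $b$.
\end{itemize}
\end{definition}

After adding small student-specific constants, we may assume that different students never have equal scores, even at different schools.

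\begin{remark}
Suppose that a district awards priority points for distance or siblings and breaks ties by one lottery. It can let each student form her own bundles out of any schools at which she has equal points. This system is coherent for every realization of the lottery.
\end{remark}

A \textbf{priority cycle} is a sequence $(i_t,b_t,s_t)_{t=1}^k$, with indices modulo $k$, such that
\[
b_t\in\cB_{i_t},\qquad s_t\in b_t\cap b_{t+1},\qquad i_t\succsim_{s_t}i_{t+1}\qquad\text{for all }t,
\]
and at least one comparison is strict. Students may repeat, and necessarily $k\ge2$. A \textbf{ring} is a cyclic sequence of $k\ge3$ bundles in which consecutive bundles intersect, nonconsecutive bundles are disjoint, and no school belongs to all of them. Each school lies in at most two bundles of a ring.

\begin{lemma}\label{lem:cycle}
A market is coherent if and only if it has no priority cycle. Coherence can be tested, and scores computed, in polynomial time. In a shortest priority cycle, either $k=2$ or the bundles form a ring. In both cases $s_1,\dots,s_k$ are distinct and $b_t\cap\{s_1,\dots,s_k\}=\{s_{t-1},s_t\}$.
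\end{lemma}

Call a market \textbf{pairwise uniform} if, for all $i\ne j$, $b\in\cB_i$ and $c\in\cB_j$, the schools in $b\cap c$ agree on the order of $i$ and $j$. Equivalently, there is no priority cycle of length two. The next result identifies the families of bundles for which this local check suffices.

\begin{proposition}\label{prop:scope}
\begin{itemize}
\item[(1)] A pairwise uniform market whose bundles contain no ring is coherent. Conversely, for every ring there is a pairwise uniform, incoherent market that uses only singletons and the bundles of that ring.
\item[(2)] Every hierarchical system is coherent. So is every pairwise uniform system whose bundles are connected sets in a fixed tree on $S$, such as intervals on a line.
\item[(3)] Every system in which schools in a common bundle have identical priority orders is coherent, however its bundles overlap.
\end{itemize}
\end{proposition}

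\subsection{Bundle-matching and stability}

A rank-order list (ROL) $P_i$ is a possibly empty list of at most $\ell$ distinct bundles from $\cB_i$, where $\ell\in\{1,2,\dots,\infty\}$. We write $b\,P_i\,b'$ if $b$ is listed and $b'$ is either listed later or equal to $\emptyset$. A school is acceptable if it lies in a listed bundle. Acceptable schools are compared by the first bundle in which they appear.

Consider a map $\nu$ with $\nu(i)\in\cB_i\cup\{\emptyset\}$ for each $i$. A matching $\mu$ \textbf{implements} $\nu$ if $\mu(i)\in\nu(i)$ when $\nu(i)\neq\emptyset$, and $\mu(i)=\emptyset$ otherwise. We call $\nu$ a \textbf{bundle-matching} if it has an implementation. Student $i$ is \textbf{confined} to $T\subseteq S$ if $\emptyset\ne\nu(i)\subseteq T$. The set $T$ is \textbf{tight} if exactly $q(T)$ students are confined to it, and \textbf{overdemanded} if more are. By Hall's theorem, $\nu$ is a bundle-matching exactly when no set is overdemanded. Every implementation fills a tight set with precisely the students confined to it.

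\begin{definition}\label{def:stable}
A bundle-matching is \textbf{individually rational} if students are admitted only to bundles they list. It is \textbf{stable} if it is individually rational and all its implementations are stable.
\end{definition}

For hierarchical systems, HZ's Definition 6 asks for individual rationality and for the following whenever $b\,P_i\,\nu(i)$:
\begin{itemize}
\item[(S1)] some bundle of the system containing $b$ is tight;
\item[(S2)] no student $j$ confined to $b$ ranks below $i$ at the schools of $\nu(j)$;
\item[(S3)] if $\nu(j)\supsetneq b$ and no bundle $b'$ of the system with $b\subseteq b'\subsetneq\nu(j)$ is tight, then $j$ does not rank below $i$ at the schools of $b$.
\end{itemize}
These conditions imply Definition \ref{def:stable} (their Lemma 2). We verify them as well whenever the system is hierarchical.

As in HZ, an individually rational bundle-matching is \textbf{Pareto-undominated size-maximal} if no individually rational bundle-matching admits an additional student while giving each admitted student the same or an earlier bundle.

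\section{Deferred Acceptance in Coherent Bundle System}\label{sec:DA}

Students who apply to disjoint bundles may compete for the last seat of a larger bundle. The general bundle-DA of HZ (their Appendix C) decides such contests by an exogenous order $\rhd$ of students. The next example shows that no choice of $\rhd$ makes that mechanism stable, so their Proposition 4 does not hold as stated.

\begin{example}\label{ex:counter}
There are three one-seat schools and five students $k,w,1,2,3$. The only bundle other than singletons is $\{s_1,s_2\}$, available to $k$ alone. School $s_1$ has the order $k,1,2,3,w$; school $s_2$ has the order $k,3,2,1,w$; and school $s_3$ ranks $w$ first. This system is hierarchical.

Given $\rhd$, rename $1,2,3$ as $x,y,z$ so that $z\rhd y\rhd x$. One of $s_1,s_2$ ranks $x$ above $z$. Call it $s$ and the other $s'$. Consider the lists
\[
P_k=(\{s_1,s_2\}),\quad P_w=(s_3),\quad P_x=(s,s'),\quad P_y=(s'),\quad P_z=(s_3,s).
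\]
In the first round of bundle-DA, $k$ and $w$ are held and $z$ is rejected. Students $x$ and $y$ compete for the remaining seat of $\{s_1,s_2\}$, and $\rhd$ selects $y$. In the second round, $x$ applies to $s'$ and $z$ to $s$. After $k$, the remaining seat is contested by $z$ and the better of $x,y$ at $s'$, and $\rhd$ selects $z$. The algorithm ends with $z$ at $s$ and $x$ unmatched, although $x\succ_s z$.
\end{example}

Here two comparisons made by $\rhd$ combine to reverse a priority. Comparisons made by coherent scores cannot do this.

\subsection{Definition of Cutoff-DA}

Fix coherent scores and an order in which students are called, both independent of the reports. The algorithm maintains a bundle-matching $\nu^r$ and a cutoff $p^r_s$ for each school.

\begin{center}\textbf{Cutoff-DA in Coherent Bundle System}\end{center}
\begin{itemize}
\item Round $0$: Nobody is held, and all cutoffs are zero.
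\item Round $r\ge1$: Call the first student who is not held and has a listed bundle that has not rejected her. If there is none, stop. Otherwise she applies to the first such bundle. Let $\alpha^r$ be $\nu^{r-1}$ together with this application.

If no set is overdemanded under $\alpha^r$, put $\nu^r=\alpha^r$ and $p^r=p^{r-1}$.

Otherwise let $T^r$ be the smallest overdemanded set. Among the students $j$ confined to $T^r$, the one with the lowest score $\sigma_j(\alpha^r(j))$ is rejected by her bundle. Denote her score by $\theta^r$, and remove her from $\alpha^r$ to obtain $\nu^r$. Put $p^r_s=\max\{p_s^{r-1},\theta^r\}$ for $s\in T^r$, and leave the other cutoffs unchanged.
\end{itemize}

The number of rounds is at most the total length of the lists. Each round takes one search for an augmenting path. If the search fails, the schools it reaches form $T^r$.

\begin{lemma}\label{lem:cutoff}
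Every round is well defined, and $\nu^r$ is a bundle-matching. For each $\theta>0$, the set $U^r_\theta=\{s:p^r_s\ge\theta\}$ is tight under $\nu^r$, and every student $j$ confined to it has $\sigma_j(\nu^r(j))>\theta$. Moreover, for every implementation $\mu$ of $\nu^r$:
\begin{itemize}
\item[(C1)] if $b$ has rejected $i$ by round $r$, then $p^r_s\ge\sigma_i(b)$ for all $s\in b$;
\item[(C2)] if $\nu^r(i)=b\neq\emptyset$, then $p^r_{\mu(i)}=\min_{s\in b}p^r_s<\sigma_i(b)$;
\item[(C3)] every school with a positive cutoff is full under $\mu$.
\end{itemize}
\end{lemma}

The policymaker need not consult the cutoffs. By (C2), feasibility alone sends each student to a school of lowest cutoff in her bundle.

\subsection{Properties of Cutoff-DA}

\begin{proposition}\label{prop:stable}
In every coherent market and at every ROL profile, the outcome of cutoff-DA is stable and Pareto-undominated size-maximal. If the system is hierarchical, the outcome also satisfies (S1)--(S3).
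\end{proposition}

A student might list a different bundle in the hope that the second stage places her at a school she wants. Our incentive property excludes this, along with the usual manipulations.

\begin{definition}\label{def:sp}
A mechanism $\varphi$, which maps ROL profiles to individually rational bundle-matchings, is \textbf{robustly group strategy-proof} if there are no nonempty $G\subseteq I$, profiles $P,P'$ that agree outside $G$, and implementation $\mu'$ of $\varphi(P')$ such that, for every $i\in G$, $\mu'(i)$ lies in a bundle $b$ with $b\,P_i\,\varphi_i(P)$. It is \textbf{robustly strategy-proof} if this holds for $|G|=1$.
\end{definition}

\begin{proposition}\label{prop:sp}
In every coherent market, cutoff-DA is robustly group strategy-proof.
\end{proposition}

The second stage may therefore be random, and may depend on the reports. The result also describes a student's options completely. Fix the other students' lists, and let $O_i$ be the set of schools $s$ to which $i$ is admitted when she lists $s$ alone.

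\begin{corollary}\label{cor:menu}
Whatever $i$ reports, cutoff-DA admits her to her first listed bundle that meets $O_i$, and every implementation places her in $O_i$. She is unmatched if no listed bundle meets $O_i$.

In particular, suppose that $i$ replaces a listed bundle $b$ by an unlisted $b'\supsetneq b$ from her menu, and the outcome changes from $\nu$ to $\nu'$. Then:
\begin{itemize}
\item[(1)] $\nu(i)\,P_i\,b$ implies $\nu'(i)=\nu(i)$;
\item[(2)] $\nu(i)=b$ implies $\nu'(i)=b'$;
\item[(3)] $b\,P_i\,\nu(i)$ implies $\nu'(i)\in\{b',\nu(i)\}$.
\end{itemize}
\end{corollary}

Proposition \ref{prop:sp} contains the conclusion of HZ's Proposition 2, which concerns one student reordering her list. Statements (1)--(3) are the conclusion of their Proposition 3. Hence the failure in their Example 6 can be avoided in every hierarchical system.

HZ also discuss improving an outcome until it is \textbf{constrained efficient}, meaning that no stable bundle-matching Pareto dominates it. This cannot be added to our results, as an adaptation of an example of \citet{EE08} shows.

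\begin{proposition}\label{prop:eff}
There is a simple system with $\ell=2$ in which, under every stable and constrained efficient mechanism, some student can gain admission to a better bundle by misreporting.
\end{proposition}

\section{Necessity of Coherence}\label{sec:necessity}

Menus are designed for kinds of students, and should work however many students of each kind apply. The \textbf{$m$-replica} of a market keeps the schools and quotas and has students $I\times\{1,\dots,m\}$. Copy $(i,h)$ has menu $\cB_i$. School $s$ ranks $(i,h)$ above $(j,h')$ if $i\succ_s j$, or if $i=j$ and $h<h'$.

\begin{proposition}\label{prop:max}
For every market and every $\ell$, the following are equivalent.
\begin{itemize}
\item[(1)] The market is coherent.
\item[(2)] Every replica has a stable, Pareto-undominated size-maximal and robustly group strategy-proof mechanism.
\item[(3)] In the $(q(S)+1)$-replica, a stable bundle-matching exists whenever $q(S)+1$ students list one bundle each and the others list nothing.
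\end{itemize}
\end{proposition}

Condition (3) involves neither incentives nor a particular algorithm. The proposition thus says that whenever stability can be guaranteed for all populations, the incentive properties can be had as well.

One might hope for the same equivalence, with a similarly easy test, in a single market without replication. Neither is available.

\begin{proposition}\label{prop:fixed}
Fix any $\ell$.
\begin{itemize}
\item[(1)] There is a market in which every profile has a stable bundle-matching, but no stable mechanism is robustly strategy-proof. For $\ell=3$, the market can be chosen so that under every stable mechanism some student can gain admission to a better bundle by misreporting.
\item[(2)] It is coNP-hard to decide whether a given market has a stable bundle-matching at every profile, even with unit quotas and bundles of at most two schools.
\end{itemize}
\end{proposition}

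\section{Conclusion}\label{sec:conclusion}

A policymaker who wants full discretion within bundles needs neither nested bundles nor identical priorities. It is enough that each student have one score on each bundle she may list, and this is necessary if the design must work for all populations. Proposition \ref{prop:fixed} limits what can be said about a fixed incoherent market, but leaves one question open. We do not know whether, with lists of unlimited length, existence of stable bundle-matchings at all profiles implies a stable mechanism under which no student can gain admission to a better bundle by misreporting.

\appendix
\section*{Appendix}

\section{Proofs of Lemma \ref{lem:cycle} and Proposition \ref{prop:scope}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:cycle}}]
Along a priority cycle, coherent scores $\sigma_{i_t}(b_t)$ would weakly decrease at each step and strictly decrease at some step, which is impossible.

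Conversely, suppose there is no priority cycle. Form a directed graph on the pairs $(i,b)$ with $b\in\cB_i$. Draw an arc from $(i,b)$ to $(j,c)$ if $i\succsim_s j$ for some $s\in b\cap c$. Let $\sigma_i(s)$ be the number of vertices reachable from $(i,\{s\})$, including itself. If $s\in b\in\cB_i$, then $(i,\{s\})$ and $(i,b)$ reach each other, so $\sigma_i$ is constant on $b$. If $i\succ_s j$, then $(i,\{s\})$ reaches $(j,\{s\})$, and a return path would close a priority cycle. Hence $\sigma_i(s)>\sigma_j(s)$. Computing these numbers and checking the definition is a polynomial-time test.

Now take a shortest priority cycle. If $k=2$, then $i_1\ne i_2$ and both comparisons are strict, so $s_1\ne s_2$.

Let $k=3$ and suppose $s\in b_1\cap b_2\cap b_3$. If $i_{t+1}\succ_s i_t$ for some $t$, then $s_t$ and $s$ give a priority cycle of length two. Otherwise $i_1\succsim_s i_2\succsim_s i_3\succsim_s i_1$, so the three students coincide and no comparison is strict. Both cases are impossible.

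Let $k\ge4$ and suppose $s\in b_t\cap b_u$ for nonconsecutive $t,u$. Consider the two segments of the cycle, from $t$ to $u$ and from $u$ to $t$. If $i_t\ne i_u$, one segment can be closed by a strict comparison at $s$. If $i_t=i_u$, both can be closed at $s$, and one already contains a strict comparison. Either way we obtain a shorter priority cycle.

So the bundles form a ring when $k\ge3$. Then $s_t$ belongs only to $b_t$ and $b_{t+1}$, which gives the last assertion.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:scope}}]
(1) The first statement follows from Lemma \ref{lem:cycle}. Given a ring $b_1,\dots,b_k$, take distinct students $i_1,\dots,i_k$, and let the menu of $i_t$ consist of $b_t$ and the singletons. Let each school in $b_t\cap b_{t+1}$ rank $i_t$ above $i_{t+1}$. Each school faces at most one such requirement, so these priorities exist. The market is pairwise uniform and has a priority cycle.

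(2) In a hierarchical system, suppose that $b\in\cB_i$ and $c\in\cB_j$ intersect, say with $b\subseteq c$. By (H3), $i,j\in I_b$, and by (H1) the schools in $b\cap c=b$ agree on their order. So the market is pairwise uniform. An inclusion-minimal bundle of a ring would, by (H2), lie inside both of its neighbors. Its schools would belong to three bundles of the ring, so no ring exists.

For a tree we use the standard argument. Root the tree, and choose a bundle of a supposed ring whose top vertex $v$ is deepest. Each of its two neighbors is connected, meets the subtree rooted at $v$, and has a top vertex no deeper than $v$. Both therefore contain $v$, which is again impossible.

(3) Take $\sigma_i(s)=|\{j:i\succsim_s j\}|$.
\end{proof}

\section{Proofs of the Results in Section \ref{sec:DA}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:cutoff}}]
We prove the assertions preceding (C1) by induction on $r$. They hold for $r=0$. Let the application in round $r$ be to $b$. Let $e(T)$ be the number of students confined to $T$ under $\alpha^r$, minus $q(T)$. Since $\nu^{r-1}$ is a bundle-matching,
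\begin{equation}\label{eq:bound}
e(T)\le1\ \text{ for all }T,\qquad e(T)\le0\ \text{ if }b\not\subseteq T.
\end{equation}
Counting gives
\begin{equation}\label{eq:super}
e(T\cup U)+e(T\cap U)=e(T)+e(U)+c(T,U),
\end{equation}
where $c(T,U)\ge0$ is the number of students confined to $T\cup U$ but to neither $T$ nor $U$. By \eqref{eq:bound} and \eqref{eq:super}, the intersection of two overdemanded sets is overdemanded. So if some set is overdemanded, there is a smallest one, and it contains $b$. The rejected student is confined to every overdemanded set. By \eqref{eq:bound}, her removal leaves a bundle-matching.

Fix $\theta>0$ and put $U=U^{r-1}_\theta$, which is tight under $\nu^{r-1}$. If nobody is rejected, then $b\not\subseteq U$, so neither $U$ nor the set of students confined to it changes. Otherwise write $T=T^r$ and let $y$ be the rejected student. There are three cases.
\begin{itemize}
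\item Case 1: $b\subseteq U$. Then $U$ is overdemanded, so $T\subseteq U$ and $U^r_\theta=U$. The applicant joins the students confined to $U$ and $y$ leaves them, so $U$ stays tight. If the applicant is not $y$, her score exceeds that of $y$, which exceeds $\theta$ by induction.
\item Case 2: $b\not\subseteq U$ and $\theta^r<\theta$. Then $U^r_\theta=U$. Neither the applicant nor $y$ is confined to $U$, so nothing changes there.
\item Case 3: $b\not\subseteq U$ and $\theta^r\ge\theta$. Then $U^r_\theta=T\cup U$. We have $e(T)=1$, $e(U)=0$, $e(T\cap U)\le0$ and $e(T\cup U)\le1$. By \eqref{eq:super}, $e(T\cup U)=1$ and $c(T,U)=0$. Thus $T\cup U$ is tight after $y$ leaves. Each student still confined to it is confined either to $U$, with score above $\theta$, or to $T$, with score above $\theta^r\ge\theta$.
\end{itemize}
This completes the induction.

Property (C1) holds when the rejection occurs, and cutoffs never fall. Property (C3) holds because the sets $U^r_\theta$ are tight. For (C2), put $\theta=p^r_{\mu(i)}$. The claim is immediate if $\theta=0$. Otherwise $i$ is placed in the tight set $U^r_\theta$, so she is confined to it. Then every cutoff in her bundle is at least $\theta$, and her score exceeds $\theta$.
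\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:stable}}]
Let $\nu$, $p$ and $U_\theta$ denote the final values. Individual rationality is clear. Let $\mu$ implement $\nu$, and suppose that $i$ prefers $s$ to $\mu(i)$. Then $s$ lies in a bundle $b$ that rejected $i$. By (C1), $p_s\ge\sigma_i(b)>0$, so $s$ is full by (C3). By (C2), each $j$ placed at $s$ has $\sigma_j(\nu(j))>p_s\ge\sigma_i(b)$, and hence $j\succ_s i$. So $\nu$ is stable.

The set $U=\{s:p_s>0\}$ is tight and contains every bundle that rejected someone. Suppose an individually rational bundle-matching gives each admitted student the same or an earlier bundle, and admits an additional student. The $q(U)$ students confined to $U$ under $\nu$ remain confined to it. The additional student was rejected by all her listed bundles, so she is confined to $U$ as well. Then $U$ is overdemanded, a contradiction.

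Finally, let the system be hierarchical, let $b\,P_i\,\nu(i)$, and put $\theta=\sigma_i(b)$. By (C1), $b\subseteq U_\theta$. The maximal bundles of the system contained in $U_\theta$ partition it, and each student confined to $U_\theta$ is confined to one of them. Since $U_\theta$ is tight and no part is overdemanded, every part is tight. Let $B$ be the part containing $b$. This proves (S1). Every student confined to $B$ has score above $\theta$, which proves (S2). Under the hypothesis of (S3), $B$ and $\nu(j)$ are nested and $B\subsetneq\nu(j)$ is excluded. So $j$ is confined to $B$ and outranks $i$ at every school of $b$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:sp}}]
Suppose that $G,P,P',\mu'$ violate Definition \ref{def:sp}. Superscripts refer to rounds of the run at $P$. Let $p$ be the final cutoffs at $P$, and let $\nu',p'$ be the final values at $P'$. Define
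\[
W=\{s:p'_s<p_s\}.
\]
If $s=\mu'(j)$ lies in a bundle that rejects $j$ at $P$, then (C2) at $P'$ and (C1) at $P$ give
\begin{equation}\label{eq:better}
p'_s<\sigma_j(s)\le p_s,\quad\text{so that }s\in W.
\end{equation}
This applies to every member of $G$. In particular, $W\neq\emptyset$. Let $r$ be the last round in which the cutoff of a school in $W$ rises. Then $p^r_s=p_s>0$ for all $s\in W$.

\medskip\noindent\textit{Claim.} If $j$ applies to $b$ in the run at $P$, and
\[
\min_{s\in b}p'_s<\sigma_j(b)\quad\text{and}\quad\min_{s\in b}p'_s<\min_{s\in b}p^r_s,
\]
then $\mu'(j)\in W$.

\medskip
We have shown this for $j\in G$. Any other $j$ has the same list in both runs. By the first inequality and (C1), $b$ does not reject her at $P'$. So $\nu'(j)$ is $b$ or an earlier bundle. An earlier bundle rejects her at $P$, and then \eqref{eq:better} applies. If $\nu'(j)=b$, then (C2) gives
\[
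p'_{\mu'(j)}=\min_{s\in b}p'_s<\min_{s\in b}p^r_s\le p_{\mu'(j)}.
\]
This proves the claim.

Fix an implementation $\mu^r$ of $\nu^r$. Suppose $\mu^r(j)=s\in W$, and let $b=\nu^r(j)$. By (C2), $p'_s<p^r_s=\min_{t\in b}p^r_t<\sigma_j(b)$, so the claim gives $\mu'(j)\in W$. By (C3), $\mu^r$ fills every seat in $W$. Since $\mu'$ respects the quotas,
\begin{equation}\label{eq:same}
\mu'(j)\in W\iff\mu^r(j)\in W\qquad\text{for all }j.
\end{equation}

Let $D=\{s\in T^r\cap W:p^r_s=\theta^r\}$, which is nonempty by the choice of $r$. Under $\alpha^r$, the set $T^r$ is overdemanded and its proper subset $T^r\setminus D$ is not. Hence more than $q(D)$ students $j$ have a bundle $b=\alpha^r(j)$ that lies in $T^r$ and meets $D$. Each of them satisfies
\[
\min_{s\in b}p'_s<\theta^r=\min_{s\in b}p^r_s\quad\text{and}\quad\theta^r\le\sigma_j(b).
\]
By the claim and \eqref{eq:same}, $\mu^r(j)\in W$. In particular, $j$ is still held by $b$ under $\nu^r$. By (C2), $\mu^r(j)$ is a school of $b\subseteq T^r$ whose cutoff in round $r$ is $\theta^r$. Thus $\mu^r$ places more than $q(D)$ students in $D$, a contradiction.
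\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:menu}}]
If some report and implementation placed $i$ at $s\notin O_i$, she would gain from that report when her true list is $(s)$. So every placement of $i$ lies in $O_i$, and any bundle admitting her meets $O_i$. If a bundle $b$ with $b\,P_i\,\nu(i)$ contained some $s\in O_i$, she would gain by reporting $(s)$. This proves the first part. Statements (1)--(3) follow because $O_i$ does not depend on her report, and $b'$ meets $O_i$ whenever $b$ does.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:eff}}]
Take one-seat schools $s_1,s_2,s_3$ and offer $b=\{s_1,s_2\}$ to all students. Schools $s_1,s_2$ have the order $k,h,i_1,i_2$, and $s_3$ has the order $i_1,i_2,h,k$. Let
\[
P_k=(b),\quad P_h=(s_3,b),\quad P_{i_1}=(s_1),\quad P_{i_2}=(s_2).
\]
A stable mechanism admits $k$, so it leaves some $i_a$ unmatched, where $\{a,c\}=\{1,2\}$.

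Let $i_a$ report $(s_a,s_3)$. Admitting $k$, $h$ and $i_a$ to their first choices is stable, and also satisfies (S1)--(S3). No stable bundle-matching admits $i_c$. Indeed, $k$ and $i_c$ would fill $b$, and $h$ could not have $s_3$ because $i_a$ outranks her there. So $h$ would be unmatched and have justified envy toward $i_c$. A constrained efficient mechanism must therefore admit $k$, $h$ and $i_a$ to their first choices, and $i_a$ gains.
\end{proof}

\section{Proofs of Propositions \ref{prop:max} and \ref{prop:fixed}}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:max}}]
If the market is coherent, the scores $\sigma_{(i,h)}(s)=\sigma_i(s)-h\varepsilon$ make a given replica coherent for small $\varepsilon>0$. So (1) implies (2) by Propositions \ref{prop:stable} and \ref{prop:sp}. Clearly (2) implies (3).

Suppose (1) fails. Take a shortest priority cycle, indexed so that $i_k\succ_{s_k}i_1$, and put $Z=\{s_1,\dots,s_k\}$. Form the following groups of copies.
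\begin{itemize}
\item For each $s\notin Z$, group $F_s$ has $q_s$ copies of the top student at $s$. They list $s$.
\item Group $K_1$ has $q_{s_1}+1$ copies of $i_1$. For $t\ge2$, group $K_t$ has $q_{s_t}$ copies of $i_t$. Members of $K_t$ list $b_t$.
\end{itemize}
These are $q(S)+1$ students. Give them distinct copy numbers, the smallest to the groups $F_s$ and the rest to $K_1,\dots,K_k$ in that order. At $s\notin Z$, members of $F_s$ outrank members of every $K_t$. At $s_t$, members of $K_t$ outrank members of $K_{t+1}$: either $i_t\succ_{s_t}i_{t+1}$, or $i_t=i_{t+1}$ and $t<k$. By Lemma \ref{lem:cycle}, only $K_t$ and $K_{t+1}$ find $s_t$ acceptable.

Suppose that $\nu$ is stable and $\mu$ implements it. No member of any $K_t$ is placed at $s\notin Z$, since a member of $F_s$ would be unmatched and have justified envy. The groups $K_t$ have $q(Z)+1$ members in total, so at least one is unmatched.

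Let $x\in K_t$ be any unmatched member. Stability requires $s_t$ to be full and to hold no member of $K_{t+1}$. So $s_t$ is filled from $K_t\setminus\{x\}$, which forces $t=1$. Hence $K_1$ fills $s_1$, and all members of $K_2,\dots,K_k$ are matched. Members of $K_t$ can be placed only at $s_{t-1}$ or $s_t$, so by induction $K_t$ fills $s_t$ for every $t$.

For all $t$ simultaneously, move one member of $K_t$ from $s_t$ to $s_{t-1}$. The result also implements $\nu$. It places a member of $K_2$ at $s_1$, toward whom $x$ has justified envy. So (3) fails.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:fixed}(1)}]
\textit{Any $\ell$.} Take one-seat schools $s_1,s_2,s_3$ and students $k,k',i,j$. Besides singletons, $k$ may list $\{s_1,s_2\}$; $k'$ may list $\{s_2,s_3\}$; $i$ may list both of these; and $j$ may list $\{s_1,s_3\}$. School $s_1$ has the order $k,k',j,i$. The other two schools have the order $k,k',i,j$.

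Attach scores directly to applications. Those of $k$ score $6$ and those of $k'$ score $5$. An application of $i$ scores $2$ if the bundle contains $s_1$, and $4$ otherwise. An application of $j$ scores $1$ if it is to $s_2$, and $3$ otherwise. Whenever applications of different students contain a common school, their scores agree with its priority order. The proof of Lemma \ref{lem:cutoff} uses only scores of applications, and the first paragraph of the proof of Proposition \ref{prop:stable} needs only this agreement in addition. So every profile has a stable bundle-matching.

Let $k,k',j$ list only their two-school bundles, and let $i$ list only one of hers. A stable bundle-matching admits $k$, $k'$ and exactly one of $i,j$. If $i$ lists $\{s_1,s_2\}$, she is not admitted, because she could be placed at $s_1$, where $j$ outranks her. If she lists $\{s_2,s_3\}$, then $j$ is not admitted, because $j$ could be placed at $s_3$, where $i$ outranks her. So $i$ is admitted, and some implementation places her at $s_2\in\{s_1,s_2\}$. This violates robust strategy-proofness.

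\medskip\noindent\textit{The case $\ell=3$.} Take one-seat schools $s_0,\dots,s_7$, with indices modulo $8$, and a two-seat school $s^*$. Seven \emph{flexible} students may list $R=\{s_0,\dots,s_7\}$. Every school ranks them first, in a common order. Put $e_r=\{s_{r-1},s_r\}$. This bundle is available only to its \emph{owner}, who is a student $j_r$ if $r$ is odd and a single student $i$ if $r$ is even. School $s_r$ ranks the owner of $e_r$ above the owner of $e_{r+1}$. School $s^*$ ranks $i$ last.

At any profile, $i$ omits one of her four bundles $e_r$. Delete it from her menu. A priority cycle cannot include a flexible student, since her predecessor would be flexible and weakly higher in the common order, and so on around the cycle. The remaining $e_r$ are the edges of a path and have one owner each. So by Lemma \ref{lem:cycle} the reduced market is coherent, and the profile has a stable bundle-matching.

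Now let the flexible students list $R$, and let
\[
P_{j_1}=(e_1),\quad P_{j_3}=(e_3),\quad P_{j_5}=(e_5,s^*),\quad P_{j_7}=(e_7,s^*).
\]
Let $i$ list $(e_4,e_6,s^*)$ or $(e_0,e_2,s^*)$. A stable bundle-matching admits all flexible students, and admits exactly one other student to a bundle $e_r$. Some implementation places this student at $s_{r-1}$. So the owner of $e_{r-1}$ must not have listed $e_{r-1}$.

Under the first list of $i$, this forces $r\in\{1,3\}$. Then $j_5$ and $j_7$ fill $s^*$, and $i$ is unmatched. Under the second list it forces $r\in\{5,7\}$, and $i$ is admitted to $s^*$. When her true list is the first, she gains by reporting the second.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:fixed}(2)}]
Take an instance of 3-SAT with $n\ge3$ clauses, each with three occurrences of literals. Two distinct occurrences \emph{conflict} if they are in the same clause or are complementary literals. We construct a directed graph whose vertices are one-seat schools.

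There are hubs $h_1,\dots,h_n$, with $h_{n+1}=h_1$. For each occurrence $o$ in clause $t$, add a path from $h_t$ to $h_{t+1}$ with new internal vertices. Its first arc is owned by a student who owns no other arc. It has one further arc for each occurrence $o'$ conflicting with $o$, owned by a student named $\{o,o'\}$. Thus $\{o,o'\}$ owns one arc on each of two paths. A student's menu consists of the singletons and the pairs of endpoints of her arcs. Add a student $z$ who owns no arc.

Nobody owns both an arc entering and an arc leaving the same school. Each school ranks the owners of entering arcs first, then $z$, then everyone else.

Ignoring directions, any cycle in the graph is a union of whole paths. If its arcs have distinct owners, no two of these paths conflict. It then uses at most one path from each clause, and hence exactly one. The corresponding literals are consistent. Conversely, a satisfying assignment selects a directed cycle with distinct owners. We show that every profile has a stable bundle-matching exactly when the formula is unsatisfiable.

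\medskip\noindent\textit{Satisfiable formula.} Take a directed cycle with distinct owners. Let each owner list her arc on the cycle, let $z$ list $h_1$, and let all others list nothing. Each owner is the top applicant at the head of her arc, so stability requires admitting all owners. They fill the schools of the cycle, and $z$ is unmatched. Placing every owner at the tail of her arc gives $z$ justified envy. So no stable bundle-matching exists.

\medskip\noindent\textit{Unsatisfiable formula.} Fix any profile. We use an improvement chain as in \citet{EE17}. A student's \emph{rank} in a matching is the position of the first listed bundle containing her school, or one more than the length of her list if she is unmatched. Among matchings that use only acceptable schools and have no justified envy, choose $\mu$ with the least total rank. The empty matching shows that there is one. Let $\nu(i)$ be the first listed bundle containing $\mu(i)$, or $\emptyset$ if $i$ is unmatched.

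Let $D$ be the set of schools that some student prefers to her assignment under $\mu$. Say that $s$ \emph{leads to} $s'$ if some student $i$ at $s$ has $s'\in\nu(i)$. Let $U\supseteq D$ be the set of schools reachable from $D$ in this way.

Every school in $U$ is full. Otherwise take a shortest sequence $v_0,\dots,v_m$, with $m\ge0$, that starts in $D$, has each school leading to the next, and ends at a vacancy. Then $v_1,\dots,v_m\notin D$. Move one student along each step, which changes no rank. Give the vacant seat at $v_0$ to the highest-priority student who prefers $v_0$. Among the schools in $D$, only $v_0$ has received a new student, and she outranks everyone who still prefers it. So there is no justified envy and the total rank has fallen, a contradiction.

The students whom $\mu$ places in $U$ are confined to $U$, so $U$ is tight under $\nu$. Any other implementation fills $U$ with the same students. Those who change schools move along their own arcs, in one direction or the other, and each school gains as many students as it loses. If anyone moved, these arcs would contain a cycle with distinct owners, which is impossible. Hence every implementation has the same occupants as $\mu$ at every school of $D$.

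Finally, a school that $i$ prefers under some implementation lies in a bundle $b$ with $b\,P_i\,\nu(i)$. She therefore prefers it under $\mu$ as well. It belongs to $D$, is full, and holds only students who outrank her. So $\nu$ is stable.
\end{proof}

\end{document}
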